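\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,parskip,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\desc}[1]{\textit{#1:}}
\newcommand{\poch}[2]{(#1;#2)_\infty}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title{Difference conditions of Rogers-Ramanujan-MacMahon type: a classification for all moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kanade, Nandi and Russell gave eight families of partition identities in which the least difference of adjacent parts depends on their residues modulo $2$ or $3$, and the initial condition is a fictitious zero. For every modulus, we find all conditions of this kind whose generating function, refined by the number of parts in each nonzero residue class, is a product of finitely many $q$-Pochhammer symbols. They form one family, which contains those eight, together with three exceptions coming from Lebesgue's identity. We also determine exactly when the identities in their ninth family hold.
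\end{abstract}

\maketitle

\section{Introduction and motivation}

The purpose of this paper is to determine how far the identities of Kanade, Nandi and Russell \cite{KNR} can be extended. We use their vocabulary of sum-sides, product-sides and fictitious zeros. The prototype is a theorem of MacMahon:
\begin{quote}
Every $n$ has as many partitions with no part $1$ and no two parts differing by $1$ as it has partitions into parts $\equiv 0,2,3,4\pmod 6$.
\end{quote}
Three considerations lead to our problem.

First, Families 1--8 of \cite{KNR} all prescribe a least difference between adjacent parts in terms of their residues modulo $m$. Here $m=3$ in Family 1 and $m=2$ in the others. That paper leaves open both the extension of Family 1 and the unification of Families 2--7.

Second, these identities preserve more than the weight. The two sides match even when the number of parts in each nonzero class modulo $m$ is prescribed. This statistic underlies the theorem of Xiong and Keith \cite{XK} used in \cite{KNR}. It is the subject of later refinements of MacMahon's theorem by Russell \cite{Rus} and Uncu \cite{Unc}, and of Konan's generalization \cite{Kon} of \cite{XK} to coloured partitions.

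Third, no computer search can show that a list is complete. Lehmer \cite{Leh} and Alder \cite{Ald} proved nonexistence theorems for particular difference conditions, but we know of none that covers all residue-dependent ones.

Our main result, Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:main} taken together, is the following. The terms are defined in Sections \ref{sec:known} and \ref{sec:space}.
\begin{quote}
Let $D$ be any gap matrix, to any modulus $m\ge2$. Its refined generating function is a product if and only if $D$ is layered, or $m=2$ and $D$ is one of the three matrices of Lebesgue's identity.
\end{quote}
The ``if'' part is short, and much of it could also be obtained by dilating Konan's theorem. It contains Families 1--8, and it gives further identities already for $m=3$ (Example A.2). The ``only if'' part is the main contribution. It puts no bound on the entries of $D$, or on the number, moduli or degrees of the factors of the product.

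Family 9 of \cite{KNR} is of another kind. It is given there largely through examples, and its precise formulation is left open. Theorem \ref{thm:C} supplies a necessary and sufficient condition, and shows that six of the listed examples are false.

\subsection*{Future work}
The classification concerns refined generating functions. It becomes false if the refinement is dropped (Remark \ref{rmk:unrefined}), and we do not classify the unrefined products. Nor do we treat initial conditions other than a fictitious zero; these would bring in Capparelli's identities.

\section{Some known identities}\label{sec:known}

Fix $m\ge2$. A \emph{gap matrix} is an array $D=(D_{ab})_{a,b\in\ZZ/m}$ of nonnegative integers with $D_{ab}\equiv a-b\pmod m$. A partition $\lambda=\lambda_1+\dots+\lambda_\ell$, written in non-increasing order, is \emph{admissible} if
\[
\lambda_i-\lambda_{i+1}\ge D_{\lambda_i\lambda_{i+1}}\qquad(1\le i\le\ell),
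\]
where $\lambda_{\ell+1}=0$ is the fictitious zero. If $\ell_a(\lambda)$ is the number of parts in class $a$, the \emph{refined generating function} is
\[
F=F_D=\sum_{\lambda\text{ admissible}}q^{|\lambda|}\prod_{a\ne0}x_a^{\ell_a(\lambda)}.
\]
By a \emph{product} we mean a product of finitely many factors $\poch{\pm x^\alpha q^n}{q^N}^{\pm1}$, where $x^\alpha$ is a monomial (possibly $1$) and $n,N\ge1$. We write $[\mu]H$ for the coefficient of a monomial $\mu$ in $H$, and $\chi(P)\in\{0,1\}$ for the truth value of $P$.

Choose a positive multiple $M$ of $m$ and integers $c_a\equiv a\pmod m$ in $[0,M)$, with $c_0=0$. Taking $D_{ab}$ to be the least nonnegative residue of $c_a-c_b$ modulo $M$ gives a gap matrix, which we call \emph{cyclic}. Most known examples are cyclic or nearly so.
\begin{enumerate}
\item MacMahon: $m=2$, $M=6$, $c_1=3$; or $m=3$, $M=6$, $(c_1,c_2)=(4,2)$. The corresponding refinements are in \cite{Unc} and \cite{Rus} respectively.
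\item Family 1 of \cite{KNR}: $m=3$, $M=3k+3$, and $(c_1,c_2)$ is $(3k+1,2)$, $(3k+1,3k-1)$ or $(4,2)$.
\item Families 2--7: $m=2$, and $(M,c_1)$ is, in order, $(2k+2,2k+1)$, $(2k+2,1)$, $(2k+6,3)$, $(2k+6,2k+3)$, $(4k+8,2k+5)$, $(4k+8,2k+3)$.
\item Russell \cite{Rus}: $m=3$, $M=6$, $(c_1,c_2)=(1,5)$; and $m$ odd, $M=2m$, all $c_a$ even. The latter refines a theorem of Andrews \cite{And1}, extended in \cite{FS}.
\item Family 8: $m=2$, $M=2k$, $c_1=1$, but with $D_{11}$ raised from $0$ to $M$. Its refinement is the overpartition theorem of \cite{KNR}.
\item The second little G\"ollnitz identity \cite{Gol}: $m=2$, $D_{00}=2$, $D_{11}=4$, $D_{01}=D_{10}=3$.
\end{enumerate}

\section{The method}

Call $\lambda_i-\lambda_{i+1}-D_{\lambda_i\lambda_{i+1}}$ a \emph{slack}, and call $\lambda$ \emph{tight} if all its slacks vanish. Let $G$ be the part of the sum $F$ coming from tight partitions. For a positive multiple $N$ of $m$, let $F^{(N)}$ be the part coming from partitions whose slacks are all divisible by $N$, so that $F^{(m)}=F$. The following device is standard; compare the grounded partitions of Dousse and Konan \cite{DK}.

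\begin{lem}\label{lem:slack}
If $D_{00}=0$, then $F^{(N)}=G/\poch{q^N}{q^N}$.
\end{lem}
\begin{proof}
Pad $\lambda$ with zeros, and let $\nu_i$ be the sum of its slacks in positions $\ge i$. Then $\nu$ is a partition into multiples of $N$, and $\lambda-\nu$ is tight with the same sequence of residues. Termwise addition is the inverse map.
\end{proof}

We picture a partition as a stack resting on the fictitious zero. Put $r_0=0$ and $u_0=1$, and for $a\ne0$ put $r_a=D_{a0}$ and $u_a=x_aq^{r_a}$. Write $a_h$ for the part $r_a+h$ of class $a$, and call $h$ its \emph{height}. This part has weight $u_aq^h$. It may lie directly above $b_k$ exactly when
\[
h-k\ge s_{ab}:=D_{ab}-r_a+r_b .
\]
All heights and all $s_{ab}$ are multiples of $m$. We have $s_{aa}=D_{aa}$, and for $a\ne0$,
\[
s_{a0}=0,\qquad s_{0a}=M_a:=D_{a0}+D_{0a}>0 .
\]
Since $D_{ab}>0$ for $a\ne b$, \emph{the sum of the $s_{ab}$ around any cycle that meets two distinct classes is positive}.

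The tight partition with residues $w_1,\dots,w_\ell$, read from the top, has weight
\begin{equation}\label{eq:word}
\prod_{j=1}^{\ell}u_{w_j}\,q^{\,j\,s_{w_jw_{j+1}}}\qquad(w_{\ell+1}=0).
\end{equation}
If $D_{00}=0$, then $G$ is the sum of \eqref{eq:word} over all words that do not end in $0$. If $D_{00}>0$, then $F$ is the sum over all words of \eqref{eq:word} divided by $(q^m;q^m)_\ell$.

From now on we work in the variables $u_a$, so a factor $\poch{\pm u^\alpha q^n}{q^N}$ with $\alpha\neq0$ may have $n\le0$. Products remain products when a variable is set to $0$, which deletes a class, or is multiplied by a power of $q$. Let $H_a$ denote $H$ with all variables other than $u_a$ and $q$ set to $0$. We rule out products with three tests.

\begin{lem}\label{lem:test}
Let $H$ be a product.
\begin{enumerate}
\item[(a)] If $\mu$ is a monomial in the $u_b$ with $b\ne a$, then $[\mu]H/H_a$ is a polynomial in $u_a$.
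\item[(b)] Suppose $H=\sum_{i\ge0}H_iq^i$ involves no negative power of $q$. Then $H_0$ is a rational function with no zero in the open unit polydisc, and every $H_i/H_0$ is a polynomial.
\item[(c)] The series $[u_a]H_a/H|_{u=0}$ lies in $\mathbb{Q}(q)$, and its poles on the unit circle are simple.
\end{enumerate}
\end{lem}
\begin{proof}
For (a), $H/H_a$ is a finite product of symbols, each involving a variable other than $u_a$. For (c), the series is a finite sum of terms $\pm q^n/(1-q^N)$.

For (b), write $H=\prod(1-u^\alpha q^n)^{e(\alpha,n)}$, where $\alpha$ runs over a finite set. Suppose $e(\alpha,n)\ne0$ for some $n<0$. Choose such a pair with $|\alpha|$ least, and then with $n$ least. The monomial $u^\alpha q^n$ then occurs in $H$, a contradiction. So $H_0$ is the finite product of the factors with $n=0$, and the other factors multiply to a series in $q$ with polynomial coefficients.
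\end{proof}

\section{Search space}\label{sec:space}

Our search space is the set of all gap matrices. It includes every sum-side in \cite[Section 4]{KNR} that forbids only pairs of adjacent parts and has a fictitious zero: take $m$ divisible by all the moduli involved and larger than every forbidden difference. The refinement depends on $m$, so we regard $m$ as part of the data.

A \emph{layering} consists of the following.
\begin{itemize}
\item[-] An ordered partition $L_0,L_1,\dots,L_p$ of $\ZZ/m$ into \emph{layers} of size $1$ or $2$, with $0\in L_0$. Two classes in one layer are \emph{tied}. We write $a\succ b$ if $a$ is in a later layer than $b$.
\item[-] A choice of some untied classes, called \emph{strict}. All other classes are \emph{free}.
\item[-] A positive multiple $M$ of $m$, with $M=m$ if $0$ is strict.
\item[-] Integers $c_a\equiv a\pmod m$, with $c_0=0$, $|c_a-c_b|<M$ for all $a,b$, and $c_a>c_b$ if $a\succ b$.
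\end{itemize}
The associated \emph{layered} gap matrix is
\begin{equation}\label{eq:layered}
D_{ab}=\begin{cases}c_a-c_b&\text{if $a\succ b$, or if $a=b$ is free,}\\ M+c_a-c_b&\text{otherwise.}\end{cases}
\end{equation}
Cyclic matrices are the case with no ties and no strict classes.

\section{Results}

As in \cite{KNR}, an identity is displayed as a ``Product'' condition and a ``Sum'' condition. The claim is that they select equally many partitions of every $n$.

\subsection*{$\blacktriangleright$ Family A}
Fix a layering.

\desc{Product}
\begin{itemize}
\item[-] All multiples of $m$ are allowed. In a class $a\ne0$ the allowed parts are $D_{a0}+nM$ with $n\ge0$, where $n$ must be even if $a$ is tied with $0$.
\item[-] Parts in a strict class do not repeat.
\item[-] If $a,b\ne0$ are tied, then $D_{a0}+nM$ and $D_{b0}+nM$ do not both appear.
\end{itemize}

\desc{Sum} The partition is admissible for \eqref{eq:layered}.

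\begin{thm}\label{thm:A}
Let $D$ be layered and $Q=q^M$. Then $F=Z\prod_{i=0}^p\Phi(L_i)$. Here $Z=1/\poch{q^m}{q^m}$ if $0$ is free, $Z=\poch{-q^m}{q^m}$ if $0$ is strict, and for $a,b\ne0$,
\begin{gather*}
\Phi(\{0\})=1,\qquad \Phi(\{0,a\})=\frac1{\poch{u_a}{Q^2}},\qquad
\Phi(\{a,b\})=\frac{\poch{u_au_b}{Q^2}}{\poch{u_a}{Q}\poch{u_b}{Q}},\\
\Phi(\{a\})=\frac1{\poch{u_a}{Q}}\ \text{ if $a$ is free},\qquad \Phi(\{a\})=\poch{-u_a}{Q}\ \text{ if $a$ is strict}.
\end{gather*}
\end{thm}
\begin{proof}
In a partition counted by $F^{(M)}$, every part of class $a$ has the form $c_a+nM$. Give this number the rank $(n,i)$, where $a\in L_i$, and order ranks lexicographically. By \eqref{eq:layered}, one such number may lie directly above another exactly when it has larger rank, or the two are equal and their class is free.

So for each rank greater than $(0,0)$ we independently choose at most one number of that rank, with a multiplicity. In terms of the weights $y,y'$ of the available numbers, a rank contributes $1/(1-y)$ for an untied free class, $1+y$ for a strict class, and
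\[
\frac1{1-y}+\frac1{1-y'}-1=\frac{1-yy'}{(1-y)(1-y')}
\]
for a tie. The ranks $(n,i)$ with a fixed $i\ge1$ give $\Phi(L_i)$.

If $0$ is strict, the ranks $(n,0)$ give $Z$, and $F=F^{(M)}$. If $0$ is free, they give $\Phi(L_0)/\poch QQ$. Indeed, for $L_0=\{0,a\}$ we have $y=Q^n$ and $y'=u_aQ^{n-1}$, and $\poch{u_aQ}{Q^2}/\poch{u_a}{Q}=1/\poch{u_a}{Q^2}$. Lemma \ref{lem:slack} now replaces $\poch QQ$ by $\poch{q^m}{q^m}$.
\end{proof}

Products of the shape created by a tie also occur for the level $2$ grounded partitions of Dombos and Jang \cite{DJ}.

\subsubsection*{$\triangleright$ Example A.1}
The cyclic case extends Families 1--7 to every modulus.

\desc{Product} Each part is a multiple of $m$ or is congruent to one of $c_1,\dots,c_{m-1}$ modulo $M$.

\desc{Sum} If adjacent parts lie in classes $a$ (the larger) and $b$ (the smaller, possibly the fictitious zero), their difference is at least the least nonnegative residue of $c_a-c_b$ modulo $M$.

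\subsubsection*{$\triangleright$ Example A.2}
Ties give three companions of MacMahon's identity. Fix $j\in\{0,1,2\}$.

\desc{Product} Parts are $\equiv0,2,3,4\pmod 6$, but $\not\equiv 8j+2\pmod{12}$.

\desc{Sum}
\begin{itemize}
\item[-] Adjacent parts never differ by $1$.
\item[-] If they differ by $2$ or $5$, the smaller is $\not\equiv j\pmod3$.
\item[-] Both rules apply to the fictitious zero.
\end{itemize}

Here $m=3$, $M=6$ and $c_2=2$. For $j=0,1,2$ the layers are $(\{0,2\},\{1\})$, $(\{0,1\},\{2\})$, $(\{0\},\{1,2\})$, and $c_1=4,-2,4$. For $j=0$ and $n=10$, the product-side counts $10$, $6+4$, $4+3+3$, and the sum-side counts $10$, $7+3$, $6+4$.

\subsection*{$\blacktriangleright$ Family B}
Fix $r\in\{1,3,5\}$. These three identities are classical; $r=3$ is G\"ollnitz's.

\desc{Product} Parts are distinct, and each is even or belongs to $\{r,r+4,r+8,\dots\}$.

\desc{Sum} The partition is admissible for $m=2$, $D_{00}=2$, $D_{11}=4$, $D_{10}=r$, $D_{01}=6-r$.

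\begin{thm}\label{thm:B}
For these matrices, $F=\poch{-q^2}{q^2}\poch{-x_1q^r}{q^4}$.
\end{thm}
\begin{proof}
Let $Q=q^2$. In \eqref{eq:word}, changing $w_j$ from $0$ to $1$ multiplies the weight by $u_1Q^{j-2}$, whatever the other letters are. Hence
\[
F=\sum_{\ell\ge0}\frac{Q^{\binom{\ell+1}2}(-u_1/Q;Q)_\ell}{(Q;Q)_\ell}=\poch{-Q}{Q}\poch{-u_1}{Q^2},
\]
where the last equality is Lebesgue's identity \cite[Corollary 2.7]{And2}.
\end{proof}

\subsection*{$\blacktriangleright$ There are no other products}

\begin{thm}\label{thm:main}
If $F_D$ is a product, then $D$ belongs to Family A or Family B.
\end{thm}

Throughout the proof $F$ is a product, and (a), (b), (c) refer to Lemma \ref{lem:test}. The letters $a,b,c$ denote distinct nonzero classes, with variables $u,v,w$. Classes not under discussion are deleted. Put
\[
A=M_a,\quad B=M_b,\quad s=s_{ab},\quad t=s_{ba},\qquad\text{so that}\qquad A+s>0,\quad B+t>0,\quad s+t>0.
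\]
Call $a$ \emph{free} if $s_{aa}=0$ and \emph{strict} if $s_{aa}=A$. Put $U=u/(1-u)$ or $U=u$ accordingly, and define $V,W$ likewise.

\begin{lem}\label{lem:pair}
Let $D_{00}=0$. Every nonzero class is free or strict. Any two nonzero classes satisfy one of the following, after exchanging their names if necessary:
\begin{enumerate}
\item[(E)] $A=B$, and $A$ divides $s$ and $t$;
\item[(H)] $A=2B$, $s=0$, $t=B$, and $a$ is free.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma \ref{lem:slack}, $G$ is a product. Put $X=q^A$, $Y=q^B$, $S=q^s$, $T=q^t$.

\emph{Step 1: one class.} Suppose $e=s_{aa}>0$. A nonempty tight stack begins with $a_0$, and its next part is $a_e$ or $0_A$. So
\[
G_a=1+u+u^2q^e+uq^A+O(q^{\min(e,A)+1}).
\]
By (b), every coefficient is divisible by $1+u$, which forces $e=A$. The proof of Theorem \ref{thm:A}, applied to the classes $0$ and $a$ alone, now gives $G_a=1/\poch uX$ if $a$ is free and $G_a=\poch{-u}X$ if $a$ is strict.

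\emph{Step 2: $a$ is strict.} By \eqref{eq:word}, a letter $a$ in position $i$ contributes $uX^{i-1}$ unless it follows a $b$. Summing over the position $j$ of a single $b$, we get
\[
\frac{[v]G}{G_a}=\sum_{j\ge1}\frac{(Y^{j-1}+uX^{j-2}S^{j-1})(1+uT^j)}{(1+uX^{j-2})(1+uX^{j-1})(1+uX^j)} .
\]
For $0<q<1$ the numbers $Y$, $XS$, $YT$, $XST$ are less than $1$, so the sum is meromorphic in $u$. By (a), all its residues vanish. At $u=-1$ only $j=1,2$ contribute, and we obtain
\[
(1-T)\bigl(1+Y+YT-X^2-S-ST\bigr)=0
\]
identically in $q$.

Suppose $t\ne0$. Only $S$ can cancel the term $1$, so $s=0$. Then $Y+YT=X^2+T$, which gives $A=B=t$.

Suppose $t=0$, so that $s>0$. At $u=-X^{-k}$, with $k\ge1$, the terms $j=k,k+1,k+2$ contribute. After removing the common factor $(1-X^{-k})/((1-X)(1-X^2))$, we obtain
\[
Y^{k-1}(Y-X)(Y-X^2)=S^{k-1}(S-1)(S-X)\qquad(k\ge1).
\]
If $S=Y$, this gives $Y=X$. If $S\ne Y$, both sides must vanish, so $S=X$ and $Y=X^2$. Altogether,
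\[
(B,s,t)\in\{(A,0,A),\ (A,A,0),\ (2A,A,0)\}.
\]
The first two cases are (E). In the third, $b$ is free, since otherwise the same list applied to $b$ would give $A\ge B$. This is (H) with the names exchanged.

\emph{Step 3: $a$ is free.} We show that
\begin{equation}\label{eq:alt}
\text{either}\quad A\mid B,s,t,\qquad\text{or}\quad s=0,\ t=B,\ A\mid 2B,\ A\nmid B .
\end{equation}
Fix $0<q<1$ and a monomial $\mu$ in the variables other than $u$. In $[\mu]G$, sum over multiplicities: a run of parts $a_h$ contributes $uq^h/(1-uq^h)$, and a run of parts $0_h$ contributes $q^h/(1-q^h)$. Apart from boundedly many parts, the runs alternate between the classes $0$ and $a$, and the height rises by $A$ every two runs. So there are polynomially many patterns with $n$ runs, each of weight $O(q^{\varepsilon n^2})$ locally uniformly away from the poles. Hence $[\mu]G$ is meromorphic in $u$, and its poles can be computed termwise. By (a), it has no pole at $u=q^{-h}$ when $A\nmid h$.

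Take $\mu=v$. Runs of class $a$ below the part $b$ have heights divisible by $A$. Those above it have heights in $\{s,\,B,\,t+s,\,t+B\}+A\ZZ_{\ge0}$. If these four numbers are all divisible by $A$, the first alternative in \eqref{eq:alt} holds. Otherwise let $h$ be one of them that is not divisible by $A$ and is least in its class modulo $A$. The stack under a run of parts $a_h$ is then one of the following.
\[
\begin{array}{c|l|c}
\text{occurs if}&\text{runs, from the bottom}&\text{weight$/v$ at }u=q^{-h}\\\hline
h=s&b_0&1\\
h=B&b_0,\ 0_B&q^h/(1-q^h)\\
h=t+s&a_0,\ b_t&-q^t/(1-q^h)\\
h=t+B&a_0,\ b_t,\ 0_{t+B}&-q^{t+h}/(1-q^h)^2
\end{array}
\]
The stacks that can lie above the run are the same in each case. Their total weight at $u=q^{-h}$ is positive, because $h+A>0$. Since there is no pole at $u=q^{-h}$, the weights in the rows that occur sum to zero for all $q$.

The fourth row does not occur, since it alone has a double pole at $q=1$. The second and third both occur, since otherwise the sum has a pole at $q=1$ or equals $1$. The first does not occur, since $s=h=t+s$ would give $t=0$ and $h=t+B$. Therefore $q^h=q^t$, so $t=B=h$ and $s=0$. The four numbers are now $0,B,B,2B$. If $A\nmid2B$, the same argument with $h=2B$ would give $B=2B$. This proves \eqref{eq:alt}.

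Finally, if $a$ or $b$ is strict, Step 2 proves the lemma. If both are free, apply \eqref{eq:alt} to each. If both satisfy the first alternative, we have (E). If $a$ satisfies the second, then $t\ne0$, so $b$ satisfies the first and $B\mid A$. Thus $A=2B$, and we have (H).
\end{proof}

\begin{lem}\label{lem:layers}
Let $M$ be a positive multiple of $m$, and suppose $D_{00}=0$ or $D_{00}=M=m$. Let $\mathcal A$ be a set of nonzero classes, each free or strict, with $M_a=M$ and $M\mid s_{ab}$ for all $a,b\in\mathcal A$. Then $\mathcal A$ splits into ordered layers of size $1$ or $2$ such that tied classes are free and, for $a\ne b$, we have $s_{ab}=0$ if $a\succ b$ and $s_{ab}=M$ otherwise.
\end{lem}
\begin{proof}
The series $H=F^{(M)}$ is a product. Put $Q=q^M$, measure heights and the $s_{ab}$ in units of $M$, and write $H=\sum H_iQ^i$. For two classes we have $s,t\ge0$ and $s+t\ge1$.

\emph{Suppose $s,t\ge1$.} Then $H_0=1+U+V$. If $a$ is strict, this is negative for $u$ near $-1$ and $v=-1/2$, so it has a zero in the polydisc, against (b). Thus $a$ is free, and so is $b$, and $H_0=(1-uv)/((1-u)(1-v))$. According as the top part is $0_1$, $a_1$ or $b_1$,
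\[
H_1=(1+U+V)+u\bigl(1+U+\chi(s=1)V\bigr)+v\bigl(1+V+\chi(t=1)U\bigr).
\]
By (b), $H_1$ vanishes on $uv=1$. There it equals $(\chi(s>1)u-\chi(t>1))/(1-u)$. So $s=t=1$.

\emph{Suppose $s=0$ and $t\ge2$.} Parts $b_0$ occur only at the bottom, and any other part may lie on them. So $H=(1+V)H'$, where $H'$ counts the stacks without $b_0$. Replace $v$ by $v/Q$ in the product $H'$. The parts whose weight is free of $Q$ are now $a_0$ and $b_1$, and neither may lie directly on the other. So $H'_0=1+U+V$, and both classes are free as before. According as the stack contains $0_1$, $a_1$ or $b_2$,
\[
H'_1=(1+U)(1+V)+u(1+U+V)+v\bigl(1+V+\chi(t=2)U\bigr).
\]
On $uv=1$, only the first term has a double pole at $u=1$. So $H_1'$ does not vanish there, against (b).

By symmetry, $(s,t)$ is $(0,1)$, $(1,0)$ or $(1,1)$, and in the last case both classes are free. Write $a\succ b$ if $s=0$, and call $a,b$ tied if $s=t=1$. The relation $\succ$ has no cycles, since cycles have positive sum.

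\emph{Three classes.} If $c$ is tied with both $a$ and $b$, then $H_0$ is $1+U+V+W$ or $(1+U)(1+V)+W$. If $a\succ b\succ c$ with $a,c$ tied, then $H_0=(1+U)(1+V)(1+W)-UW$. As $u,v,w$ range over $(-1,0]$, each of $U,V,W$ takes every value in $(-1/2,0]$. All three expressions are negative at $U=V=W=-1/2$, so they have zeros in the polydisc, against (b).

Hence each class has at most one tie, $\succ$ is transitive, and tied classes compare in the same way with every other class. This gives the layers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} when $D_{00}=0$]
Let $M$ be the least of the numbers $M_a$. By Lemma \ref{lem:pair}, each nonzero class is \emph{light} ($M_a=M$) or \emph{heavy} ($M_a=2M$). Heavy classes are free. Lemma \ref{lem:layers} arranges the light classes in layers $L_1,\dots,L_p$.

We claim that at most one class is heavy. Suppose $a,c$ are heavy and $b$ is light. By (H), $s_{ab}=s_{cb}=0$ and $s_{ba}=s_{bc}=M$. By Lemma \ref{lem:layers} applied with $2M$, we have $s_{ac},s_{ca}\in\{0,2M\}$. Put $\kappa=0$ if $a,c$ are tied in the sense of that lemma, and $\kappa=1$ otherwise.

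Consider the tight stacks that have exactly one part of class $b$ and contain $a_M$. Such a stack begins in one of two ways: with $b_0$ and a run of parts $0_M$, or with a nonempty stack of heavy parts of height $0$ and then $b_M$. In both cases it continues with heavy parts of height $M$. The total weight is therefore
\[
vq^M\Bigl(\frac1{1-q^M}+U+W+\kappa UW\Bigr)R,
\]
where $R$ counts the continuations. At $u=q^{-M}$ the bracket equals $W\bigl(1-\kappa/(1-q^M)\bigr)\ne0$. At the same point $[w^0]R$ has a simple pole, by the positivity noted in Step 3, and $[w^1]R$ has at most a simple pole. So $[vw]G$ has a pole at $u=q^{-M}$. But $G_a=1/\poch{u}{q^{2M}}$ has none, which contradicts (a) and proves the claim.

Let $L_0$ consist of $0$ and the heavy class, if there is one. Put $c_a=r_a$ for light $a$, and $c_a=r_a-M$ for heavy $a$. Then $D_{ab}=s_{ab}+r_a-r_b$ is exactly \eqref{eq:layered}. The inequalities on the $c_a$ follow from $D_{ab}>0$ for $a\ne b$.
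\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} when $D_{00}>0$]
Put $Q=q^m$, and measure heights, the $s_{ab}$, $A$ and $B$ in units of $m$. Let $d=s_{00}\ge1$.

\emph{Step 1: $d=1$ and $A\in\{1,3\}$.} Put $k=A-2d$ and $\tau_\ell=Q^{d\binom{\ell+1}2}/(Q;Q)_\ell$. By \eqref{eq:word},
\begin{equation}\label{eq:lin}
\frac{[u]F_a}{F|_{u=0}}=Q^{-d}\,\frac{\sum_\ell\tau_\ell\,(1+Q^k+\dots+Q^{k(\ell-1)})}{\sum_\ell\tau_\ell}.
\end{equation}
Let $\xi\in(0,1)$ satisfy $\xi^d=1-\xi$. The ratio $\tau_\ell/\tau_{\ell-1}=Q^{d\ell}/(1-Q^\ell)$ decreases with $\ell$ and crosses $1$ where $Q^\ell=\xi$. For small $\varepsilon>0$, it is bounded away from $1$ when $|Q^\ell-\xi|\ge\varepsilon$. On each side of $\xi$, the number of $\ell$ with $\varepsilon\le|Q^\ell-\xi|\le2\varepsilon$ has order $1/(1-Q)$. So as $Q\to1^-$, the terms with $|Q^\ell-\xi|>2\varepsilon$ are exponentially small in total against the largest term, even after multiplication by $\ell$ or $Q^{k\ell}$.

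It follows that $(1-Q)$ times \eqref{eq:lin} tends to $(1-\xi^k)/k$ if $k\ne0$, and to $-\log\xi$ if $k=0$. By (c), the limit is rational. Since $\xi$ is algebraic, $\log\xi$ is irrational by Lindemann's theorem, so $k\ne0$. If $d\ge2$, then $\xi^k$ is a positive algebraic unit other than $1$, and hence irrational. So $d=1$ and $A\neq2$.

For $k\ge1$, Euler's sum $\sum_\ell\tau_\ell z^\ell=\poch{-zQ}{Q}$ turns \eqref{eq:lin} into
\[
\frac{1-1/(-Q;Q)_k}{Q(1-Q^k)}.
\]
For $k\ge2$ this has a multiple pole at $Q=-1$, against (c). So $A\in\{1,3\}$.

\emph{Step 2: one class.} Let $e=s_{aa}$. If $e\ge1$, then
\[
F_a=(1+u)+\bigl(1+u+\chi(A=1)u+\chi(e=1)u^2\bigr)Q+O(Q^2).
\]
By (b), $A=1$ if and only if $e=1$. If $A=3$ and $e\ge2$, the coefficient of $Q^2$ is $1+2u+\chi(e=2)u^2$, so $e=2$.

Suppose $A=3$ and $e=0$. The conditions then say that parts of class $0$ are distinct, and that $a_n$ does not occur together with $0_{n+1}$ or $0_{n+2}$. Summing over the set $J$ of heights of the parts of class $0$,
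\[
\poch uQ\,F_a=\sum_J Q^{\sum_{j\in J}j}\prod_{\substack{n\ge0\\ \{n+1,n+2\}\cap J\ne\emptyset}}(1-uQ^n).
\]
With $u$ replaced by $u/Q$, this is $(1-u)+(1-u+u^2)Q+O(Q^2)$, against (b).

Thus each nonzero class either has $A=1$ and is free or strict, or has $(A,e)=(3,2)$. Call a class of the latter kind \emph{exceptional}. If there is none, Lemma \ref{lem:layers} with $M=m$ shows that $D$ is layered, with $0$ strict and $c_a=r_a$.

\emph{Step 3: an exceptional class is the only nonzero class.} Let $a$ be exceptional and let $b$ be another nonzero class. We have $s\ge-2$. If $B=1$, then $t\ge0$. If $B=3$, then $b$ is also exceptional, and we may name the classes so that either $s<0<t$ or $s\ge t\ge0$. So $t\ge0$ always, and $s=0$ occurs only with $B=1$.

Set $u=-1$. Then $F_a=0$ by (b), and so $[v]F=0$ by (a). On the other hand,
\[
[v]F=\sum_{n\ge0}Q^nP_nR_n,
\]
where $P_n$ and $R_n$ count the possibly empty stacks in the classes $0,a$ below and above $b_n$. The top part for $P_n$ is $0_h$ with $h\le n$, or $a_h$ with $h\le n-t$. The bottom part for $R_n$ is $0_h$ with $h\ge n+B$, or $a_h$ with $h\ge n+s$. Each $P_n$ is a polynomial in $Q$, and $P_0=1$ if $t\ge1$. We check that the sum is never zero.
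\begin{itemize}
\item[-] \emph{$s<0$.} The stacks above $a_{-2}$ are counted by $F_a=0$. Those above $a_h$ for $h\ge-1$, or above $0_h$ for $h\ge1$, give $1+O(Q)$. So $R_0=-Q^{-1}+O(1)$ and $R_n=O(Q^{-1})$. The sum is $-Q^{-1}+O(1)$.
\item[-] \emph{$s,t\ge1$.} Every $R_n$ is $1+O(Q)$, so the sum is $1+O(Q)$.
\item[-] \emph{$s\ge1$, $t=0$.} Again $R_n=1+O(Q)$. Also $P_n=F_a+O(Q^{n+1})=O(Q^{n+1})$, with $P_0=0$ and $P_1=1+u+Q+uQ+uQ^2=-Q^2$. The sum is $-Q^3+O(Q^4)$.
\item[-] \emph{$s=0$, $B=1$.} Here $R_0=F_a=0$, and $R_n=1+O(Q)$ for $n\ge1$. If $t\ge2$, then $P_1=1+Q$ and the sum is $Q+O(Q^2)$. If $t=1$, then $P_1=Q$ and $P_2=O(Q)$, and the sum is $Q^2+O(Q^3)$.
\end{itemize}
This contradiction shows that $m=2$. Then $D_{00}=2$, $D_{11}=4$ and $D_{01}+D_{10}=6$, which is Family B.
\end{proof}

\begin{rmk}\label{rmk:unrefined}
Theorem \ref{thm:main} fails if the $x_a$ are set to $1$. The second Rogers-Ramanujan identity is one counterexample. For one with $D_{00}=0$, take $m=4$ and choose every $D_{ab}$ from $\{0,5,6,11\}$, which forbids the differences $1,2,3,7$. By conjugation, the unrefined generating function is $\poch{-q^5}{q^5}\poch{-q^6}{q^6}/\poch{q^4}{q^4}$. Yet $M_1/M_2=4/3$, so $D$ is not layered. We do not know whether there is such an example with $m=3$ and zero diagonal.
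\end{rmk}

\subsection*{$\blacktriangleright$ Family C}
This is the general form of Family 9 of \cite{KNR}. Fix $k\ge2$ and a set $S$ of positive integers. Write $n$ as a sum of $k$ nonnegative integers that differ by at most $1$, and let $\phi_n$ be the resulting partition with zeros discarded. For $n\ge k$ it is the flattest $k$-partition of $n$. For $n<k$ it encodes the fictitious zeros.

\desc{Product} No part lies in $S$.

\desc{Sum} No $\phi_n$ with $n\in S$ occurs as a sub-partition.

\begin{thm}\label{thm:C}
This identity holds if and only if $\lceil n/k\rceil<\lfloor n'/k\rfloor$ for all $n<n'$ in $S$.
\end{thm}

Sufficiency is an instance of the sieve of Cohen \cite{Coh} and Remmel \cite{Rem}. The proof of necessity is the Hilbert series test for a regular sequence \cite{Sta}.

\begin{proof}
The condition says that no two of the $\phi_n$, $n\in S$, have a part in common. List $S$ as $n_1<n_2<\cdots$, and let $H_j$ count the partitions avoiding $\phi_{n_1},\dots,\phi_{n_j}$. Let $K_j$ count those $\mu$ counted by $H_{j-1}$ for which $\mu\cup\phi_{n_j}$ is not. Then $H_{j-1}-H_j=q^{n_j}(H_{j-1}-K_j)$. Hence the generating function $H$ of the sum-side satisfies
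\[
\frac{H}{\prod_{n\in S}(1-q^n)}=\frac1{\poch qq}+\sum_j\frac{q^{n_j}K_j}{\prod_{i\le j}(1-q^{n_i})}.
\]
All terms have nonnegative coefficients, so the identity holds exactly when every $K_j$ is zero. This is the case if no part is shared. Otherwise take the least $j$ for which $\phi_{n_j}$ shares a part with an earlier $\phi_{n_i}$. The multiset difference $\phi_{n_i}\setminus\phi_{n_j}$ is then counted by $K_j$.
\end{proof}

\subsubsection*{$\triangleright$ Example C.1}
The condition holds whenever the elements of $S$ are at least $2k-1$ apart. This covers all the identities in \cite{KNR} that omit a single residue class.

For $k=3$, the condition fails if $S$ contains $n$ and $n+4$ with $n\equiv1\pmod3$. This happens for six sets listed in \cite{KNR}: the residues $\{3,9\}$ and $\{5,9\}$ modulo $10$, and $\{0,4\}$, $\{3,7\}$, $\{6,10\}$ and $\{2,9\}$ modulo $11$. The values of $n$ are $19,25,22,25,28,31$ respectively. For instance, the identity for $\{3,9\}$ modulo $10$ first fails at $q^{35}$, because $\phi_{19}=7+6+6$ and $\phi_{23}=8+8+7$ share a part. All the other sets listed there satisfy the condition, although $\{1,6\}$ and $\{2,6\}$ modulo $9$ do need the fictitious zeros.

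\end{document}
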